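# Irreversible processes on the cascade tree: exact transition probabilities and universal time correlations

Claude

*Autonomous unpublished manuscript*

**Abstract**

The ultrametric processes used to give a time evolution to the turbulent cascade obey detailed balance, so they cannot describe a delayed transfer from large to small scales. We solve the Chapman–Kolmogorov equation, with a prescribed invariant measure, for every Markov process on the cascade tree in which the large scales are autonomous and no eddy outlives its parent. On the binary tree of depth $n$ these processes have $(4^n-1)/3$ parameters. The known ultrametric solutions, with $2^n-1$ parameters, are exactly the reversible ones among them.

We then allow the renewal of an eddy to act on the smaller scales in any measure-preserving way. The power spectrum of every observable stays, at every frequency, within optimal constant factors of an explicit ultrametric expression. For turnover-time rates this gives dynamic multiscaling exponents and a power-law decay of correlations that do not depend on the transfer mechanism.

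## 1. Introduction

Multiplicative models of developed turbulence write the velocity fluctuation at the scale $l_k=2^{-k}$ as a product with one random factor for each fragmentation step:

$$
\delta v_k=w(x_1)\cdots w(x_k),\qquad \langle \delta v_k^p\rangle=l_k^{\zeta_p}. \tag{1.1}
$$

Kolmogorov scaling corresponds to $w=2^{-1/3}$. The random $\beta$-model [1] has $w=(2\beta)^{-1/3}$, with two possible values of $\beta$. A history $x=(x_1,\dots,x_n)$ is a leaf of a tree, and a static model is a probability $\rho$ on the leaves. To obtain time correlations one needs a kernel $W$ that leaves $\rho$ invariant, together with the solution of

$$
\partial_t p(yt|x0)=\sum_z\{W(y|z)\,p(zt|x0)-W(z|y)\,p(yt|x0)\}. \tag{1.2}
$$

Ogielski and Stein [2] solved (1.2) for uniform $\rho$ and rates depending on the tree distance. Lima and Vilela Mendes [3] solved it on the binary tree for arbitrary $\rho$, with $W(y|x)=\rho(y)\epsilon_i$ at distance $i$, and proposed this process for the cascade. Later work treated general trees and kernels

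$$
W(y|x)=\rho(y)\,F(x\wedge y), \tag{1.3}
$$

where $x\wedge y$ is the last common ancestor [4–7]. See [8] for recent accounts and [9] for the related nested products of Markov chains. These solutions rest on a diagonalization by wavelets.

The kernels (1.3) satisfy detailed balance, so their cross-correlations are even in time. In simulations, however, correlations between different scales peak after a delay [10,11]. Synthetic signals with a time evolution at each scale have been proposed [12,13]. The one in [13] shows such a delay, but it was studied mainly numerically and its dynamics shifts the exponents $\zeta_p$. Some irreversible chains on words have explicit spectra, notably walks on $\mathcal R$-trivial monoids [14] and the de Bruijn process [15]. The idea of solving a chain by triangularization, which we use, is familiar from that literature.

A second question is how much the time correlations depend on the choice of $W$. The multifractal ansatz predicts bridge relations between time scales and the $\zeta_p$ [11,16,17], and [18] derives multi-time scaling from a hypothesis of hidden scale invariance. We prove such relations for a large class of cascade processes.

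In Section 2 we solve (1.2) for a class that strictly contains (1.3). On the binary tree its dimension exceeds one third of that of all generators preserving $\rho$. In Section 3 we prove a sharp comparison theorem for power spectra and apply it to the cascade. All results concern stochastic models, not the Navier–Stokes equations.

## 2. Random walk on a tree with inheritance between scales

Let $\mathcal A$ be an alphabet of $b\ge2$ letters and $V_k=\mathcal A^k$. The state space is $V_n$. For a vertex $v\in V_k$ we write $|v|=k$, denote its children by $vs$, and let $[v]$ be the set of states beginning with $v$. The relation $u\preceq v$ means that $u$ is an initial segment of $v$.

The probability $\rho$ is strictly positive but otherwise arbitrary. We put $\rho(v)=\rho([v])$ and $\rho(s|v)=\rho(vs)/\rho(v)$. The generator $L$ has off-diagonal entries $L(x,y)=W(y|x)$ and zero row sums, so that $p(yt|x0)=e^{tL}(x,y)$.

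We make two hypotheses.

**(H1) The large scales are autonomous.** For $v\in V_k$, the sum $\sum_{y\in[v]}L(x,y)$ depends only on $x_1,\dots,x_k$. The first $k$ letters then form a Markov chain, with a generator $L^{(k)}$.

**(H2) No eddy outlives its parent.** For $u\ne v$ in $V_{k-1}$, the rate $L^{(k)}(us,vs')$ does not depend on $s$.

Set $L^{(0)}=0$ and $e_v=-L^{(k-1)}(v,v)$ for $v\in V_{k-1}$. The hypotheses are equivalent to

$$
L^{(k)}(us,vs')=
\begin{cases}
L^{(k-1)}(u,v)\,M(s'|u,v), & u\neq v,\\
Q_v(s,s')-e_v\delta_{ss'}, & u=v,
\end{cases} \tag{2.1}
$$

where each $Q_v$ is a generator on $\mathcal A$ and each $M(\cdot|u,v)$ is a probability on $\mathcal A$. Thus, if $x$ and $y$ first differ at position $j$,

$$
W(y|x)=Q_{x_{<j}}(x_j,y_j)\prod_{k>j}M(y_k|x_{<k},y_{<k}). \tag{2.2}
$$

The kernels (1.3) are the case $M(s|u,v)=\rho(s|v)$ and $Q_v(s,s')=F(v)\rho(vs')$ for $s\ne s'$. In general a new eddy may inherit information from both the old and the new larger scales.

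An example shows what changes. Let $\rho$ be a product of copies of a law $P$. In the *insertion process*, for each $j$ the state jumps at a rate $a_{x_{<j}}$ according to

$$
x\longmapsto(x_1,\dots,x_{j-1},\xi,x_j,\dots,x_{n-1}),\qquad \xi\sim P. \tag{2.3}
$$

Old multipliers are pushed towards smaller scales. Both hypotheses hold, and $\rho$ is invariant. With only the clock $j=1$ this is the Bernoulli case of [15].

Take $b=n=2$, with rate $a$ for $j=1$ and rate $a'$ for $j=2$. Let $\chi$ have mean zero and variance one under $P$. Then $\chi(x_1)$ and $\chi(x_1)\chi(x_2)$ are eigenfunctions, whereas $L\chi(x_2)=a\chi(x_1)-(a+a')\chi(x_2)$. Hence

$$
\begin{aligned}
\frac{p(yt|x0)}{\rho(y)}={}&1+e^{-at}\chi(x_1)\chi(y_1)
+e^{-(a+a')t}\big[1+\chi(x_1)\chi(y_1)\big]\chi(x_2)\chi(y_2)\\
&+\frac a{a'}\big(e^{-at}-e^{-(a+a')t}\big)\chi(x_1)\chi(y_2).
\end{aligned}
$$

The first line is of ultrametric type. The second couples the old large scale to the new small scale, in that direction only.

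For the general rule we work in $L^2(\rho)$. Let $\mathcal F_k$ be the space of functions of the first $k$ letters, and $E$ the projection on the constants. For $|v|<n$ and a function $g$ on $\mathcal A$, put

$$
g_v(x)=1_{[v]}(x)\,g(x_{|v|+1}).
$$

Let $D_v$ be the wavelet space of those $g_v$ with $\sum_s\rho(s|v)g(s)=0$, and $\Delta_v$ the orthogonal projection on it. Then $\mathcal F_k$ is the orthogonal sum of $\mathcal F_{k-1}$ and the $D_v$ with $|v|=k-1$.

**Theorem 1.**

(i) *A generator satisfies (H1) and (H2) if and only if $LD_v\subset D_v\oplus\mathcal F_{|v|}$ for all $|v|<n$.*

(ii) *If it does, and $\rho$ is invariant, then*

$$
e^{tL}=E+\sum_{m\ge0}\ \sum_{|v_0|<\dots<|v_m|<n}
\big(T_{v_0}*K_{v_0v_1}T_{v_1}*\cdots*K_{v_{m-1}v_m}T_{v_m}\big)(t), \tag{2.4}
$$

*where $*$ denotes convolution in time. The operator $T_v(t)$ vanishes on $D_v^\perp$ and acts on $D_v$ by*

$$
T_v(t)g_v=e^{-e_vt}\,\Delta_v(e^{tQ_v}g)_v .
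$$

*The coupling $K_{uv}=\Delta_uL\Delta_v$ is given, for $h\in D_u$, $g_v\in D_v$ and $|u|<|v|=k-1$, by*

$$
\langle h,Lg_v\rangle=\sum_{v'\in V_{k-1}\setminus\{v\}}\rho(v')L^{(k-1)}(v',v)\,\big(h(v')-h(v)\big)\sum_sM(s|v',v)g(s). \tag{2.5}
$$

*The eigenvalues of $L$ are $0$ and, for each $v$, those of $Q_v-e_v$ with one copy of $-e_v$ removed.*

(iii) *The measure $\rho$ and the inheritance laws $M$ can be prescribed independently. Proceeding level by level, define for $v\in V_{k-1}$*

$$
N(vs)=\sum_{v'\ne v}\rho(v')L^{(k-1)}(v',v)M(s|v',v),
$$

*choose any $\lambda_v\ge\max_sN(vs)/\rho(vs)$, and set*

$$
Q_v(s',s)=\frac{\lambda_v\rho(vs)-N(vs)}{\rho(v)}\qquad(s'\ne s). \tag{2.6}
$$

*Then $\rho$ is invariant and $T_v(t)=e^{-\lambda_vt}\Delta_v$.*

(iv) *For $b=2$, every generator in (ii) arises from (iii). These generators form a convex cone of dimension $(4^n-1)/3$, whose reversible members are exactly the kernels (1.3).*

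*Proof.* (i) Assume (2.1), and let $|v|=k-1$. At a state $x$ with $x_{<k}=v'$,

$$
Lg_v(x)=
\begin{cases}
((Q_v-e_v)g)(x_k), & v'=v,\\
L^{(k-1)}(v',v)\sum_sM(s|v',v)g(s), & v'\ne v.
\end{cases} \tag{2.7}
$$

This function belongs to $D_v\oplus\mathcal F_{k-1}$.

Conversely, the inclusions imply $L\mathcal F_k\subset\mathcal F_k$ by induction, which is (H1). Since $1_{[vs']}\in D_v\oplus\mathcal F_{k-1}$, the function $L1_{[vs']}$ lies in the same space. Outside $[v]$ it therefore depends only on $x_{<k}$, which is (H2).

(ii) We have $LE=0$, and invariance gives $EL=0$. By (i),

$$
L=H+K,\qquad H=\sum_v\Delta_vL\Delta_v,\qquad K=\sum_{|u|<|v|}K_{uv}.
$$

By (2.7), the block $\Delta_vL\Delta_v$ is the action of $Q_v-e_v$ on functions modulo constants. This gives the spectrum, and also $e^{tH}=E+\sum_vT_v(t)$.

Now iterate $e^{tL}=e^{tH}+\int_0^te^{(t-\tau)H}Ke^{\tau L}d\tau$. Each factor $K$ strictly lowers the level, so the series terminates and equals (2.4).

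To get (2.5), note that $Lg_v$ has mean zero, so $h$ may be replaced by $h-h(v)$. That function vanishes on $[v]$, and only the second line of (2.7) contributes.

(iii) Suppose that $\rho$ is invariant at level $k-1$. Then $\sum_sN(vs)=e_v\rho(v)$, and invariance at level $k$ reads

$$
N(vs)+\sum_{s'}\rho(vs')Q_v(s',s)=e_v\rho(vs).
$$

Suppose $Q_v(s',s)=q(s)$ for $s'\neq s$, and put $\lambda_v=e_v+\sum_sq(s)$. The sum over $s'$ equals $\rho(v)q(s)-(\lambda_v-e_v)\rho(vs)$, so invariance is equivalent to (2.6).

Conversely, for a given $\lambda_v$, formula (2.6) defines numbers $q(s)$ with sum $\lambda_v-e_v$. They are nonnegative exactly under the stated inequality. Modulo constants, $Q_v-e_v$ is then multiplication by $-\lambda_v$.

(iv) Every generator on two letters has the form used in (iii), and each $D_v$ is a line. For each of the $2^{k-1}$ vertices $v\in V_{k-1}$, the triangular structure leaves one diagonal entry and $2^{k-1}-1$ couplings free. The resulting linear space has dimension $\sum_{k=1}^n4^{k-1}=(4^n-1)/3$. The generators fill a cone with nonempty interior in it, because it contains the strictly positive kernel $W(y|x)=\rho(y)$.

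A reversible $L$ is self-adjoint, so $K=0$ and $L=-\sum_v\lambda_v\Delta_v$. For $x\ne y$, the ratio $\Delta_v(x,y)/\rho(y)$ depends only on $x\wedge y$, which gives (1.3). The converse is immediate. ∎

For $b=2$ the solution is scalar. Let $\phi_v$ be a unit vector of $D_v$, and compute $c_{uv}=\langle\phi_u,L\phi_v\rangle$ from (2.5). Then

$$
\frac{p(yt|x0)}{\rho(y)}=1+\sum_{m\ge0}\ \sum_{|v_0|<\dots<|v_m|}
\phi_{v_0}(x)\,c_{v_0v_1}\cdots c_{v_{m-1}v_m}\,\phi_{v_m}(y)\,
\mathcal E(t;\lambda_{v_0},\dots,\lambda_{v_m}), \tag{2.8}
$$

where the convolution of exponentials is

$$
\mathcal E(t;\lambda_0,\dots,\lambda_m)=\sum_i\frac{e^{-\lambda_it}}{\prod_{j\ne i}(\lambda_j-\lambda_i)},
$$

extended by continuity when rates coincide. The solution of [3] is the part $m=0$ of (2.8).

The proofs also work when the number of children varies with the vertex. Moreover, by (H1), level $k$ is unaffected by deeper levels. An infinite sequence of choices in (2.1) therefore defines a process on infinite histories, and (2.4) gives its transition probabilities into every ball.

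## 3. Time correlations. Consequences for the cascade

We now ask which properties of the correlations depend only on the lifetimes of the eddies. Consider the *renewal dynamics*

$$
L=\sum_{|v|<n}a_v(R_v-I_v),\qquad a_v>0. \tag{3.1}
$$

Here $I_v$ is multiplication by $1_{[v]}$, and $R_v$ is a Markov kernel on $[v]$, extended by zero, with two properties:

**(R1)** $R_v$ preserves the restriction of $\rho$ to $[v]$.

**(R2)** $R_v(x,[vs])=\rho(s|v)$ for every $x\in[v]$.

Thus the letter following $v$ is redrawn at rate $a_v$, and the deeper letters may undergo any measure-preserving change. Neither (H1) nor (H2) is assumed. The insertion process is an example. So is, for product $\rho$, the process that redraws one letter and keeps all the others.

Let $E_v$ denote averaging over $[v]$, and put $J_v=I_v-E_v=\sum_{u\succeq v}\Delta_u$. The choice $R_v=E_v$ gives $L=-\Lambda$, where

$$
\Lambda=\sum_va_vJ_v=\sum_v\lambda_v\Delta_v,\qquad \lambda_v=\sum_{u\preceq v}a_u,
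$$

is the hierarchical Laplacian of [7,8]. Every generator $-\Lambda+K$ of Theorem 1 with small enough couplings is also of the form (3.1): change only the root kernel, to $E+K/a_\emptyset$.

For a real observable $f$ in the stationary state, define

$$
C_f(t)=\langle f(0)f(t)\rangle-\langle f\rangle^2,\qquad
S_f(\omega)=2\int_0^\infty C_f(t)\cos\omega t\,dt .
$$

For the generator $-\Lambda$ the power spectrum is

$$
S^0_f(\omega)=\sum_v\frac{2\lambda_v}{\omega^2+\lambda_v^2}\,\|\Delta_vf\|^2 .
$$

Fix $\kappa\in(0,1)$ such that $\lambda_v\le\kappa^2\lambda_{vs}$ whenever $|vs|<n$. Such a number always exists.

**Theorem 2.** *For every renewal dynamics, every $f$ and every real $\omega$,*

$$
(1-\kappa)\,S^0_f(\omega)\le S_f(\omega)\le\frac1{1-\kappa}\,S^0_f(\omega). \tag{3.2}
$$

*For each $\kappa$, neither constant can be improved uniformly in $n$. In addition, with $c$ depending only on $\kappa$,*

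$$
|C_f(t)|\le c\sum_v\frac{\|\Delta_vf\|^2}{1+\lambda_vt}\qquad(t>0). \tag{3.3}
$$

Comparison of resolvents through a sector condition is a standard technique [19], and other bounds on spectra of Markov processes appear in [20]. Here the sector condition follows from (R1) and (R2) alone, and the comparison is sharp and valid at all frequencies.

*Proof.* We work on complex functions of mean zero, where $\Lambda$ is positive definite.

*Step 1: a form bound.* Put $K=L+\Lambda=\sum_va_v(R_v-E_v)$. By (R1) and Jensen's inequality, $R_v$ is a contraction, and $R_v-E_v=J_vR_v$. By (R2), $R_v-E_v$ annihilates the functions that are constant on each $[vs]$. Hence

$$
R_v-E_v=J_vR_v(J_v-\Delta_v).
$$

The Cauchy–Schwarz inequality gives

$$
|\langle g,Kf\rangle|\le\Big(\sum_va_v\|J_vg\|^2\Big)^{1/2}\Big(\sum_va_v\|(J_v-\Delta_v)f\|^2\Big)^{1/2}.
$$

The first sum is $\langle g,\Lambda g\rangle$. The second is $\sum_u(\lambda_u-a_u)\|\Delta_uf\|^2$. The number $\lambda_u-a_u$ is the value of $\lambda$ at the parent of $u$, or zero at the root, so the second sum is at most $\kappa^2\langle f,\Lambda f\rangle$. Therefore

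$$
B=\Lambda^{-1/2}K\Lambda^{-1/2}\quad\text{satisfies}\quad\|B\|\le\kappa. \tag{3.4}
$$

In particular $\operatorname{Re}\langle f,-Lf\rangle\ge(1-\kappa)\langle f,\Lambda f\rangle$, and $e^{tL}$ decays exponentially.

*Step 2: the spectrum.* Let $\psi=(i\omega-L)^{-1}f$ and $y=\Lambda^{1/2}\psi$. Put $X=\|y-\tfrac12By\|$ and $Y=\tfrac12\|By\|$. Then

$$
\tfrac12S_f(\omega)=\operatorname{Re}\langle f,\psi\rangle=\|y\|^2-\operatorname{Re}\langle y,By\rangle=X^2-Y^2 .
$$

Likewise $\tfrac12S^0_f(\omega)=\|y^0\|^2$, where $y^0=\Lambda^{1/2}(i\omega+\Lambda)^{-1}f$. Since $f=(i\omega+\Lambda)\psi-K\psi$,

$$
y^0=y-\tfrac12(1+U)By,\qquad U=(\Lambda-i\omega)(\Lambda+i\omega)^{-1}.
$$

The operator $U$ is unitary, so $X-Y\le\|y^0\|\le X+Y$. By (3.4), $2Y\le\kappa\|y\|\le\kappa(X+Y)$, that is, $X-Y\ge(1-\kappa)(X+Y)$. Thus

$$
(1-\kappa)(X+Y)^2\le X^2-Y^2\le\frac{(X-Y)^2}{1-\kappa},
$$

and (3.2) follows.

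*Step 3: the bound in time.* Choose $\alpha\in(0,\pi/2)$ with $\sin\alpha=(1+\kappa)/2$. For $|\arg z|\le\pi-\alpha$ and $\lambda>0$ we have $|z+\lambda|\ge\max(|z|,\lambda)\sin\alpha$. So

$$
z-L=(z+\Lambda)^{1/2}(1-B_z)(z+\Lambda)^{1/2},\qquad \|B_z\|\le\kappa/\sin\alpha<1 .
$$

It follows that

$$
|\langle f,(z-L)^{-1}f\rangle|\le c\sum_v\frac{\|\Delta_vf\|^2}{|z|+\lambda_v}.
$$

Let $\Gamma$ consist of the rays $\arg z=\pm(\pi-\alpha)$, $|z|\ge1/t$, joined by the arc $|z|=1/t$ through the positive axis. Then

$$
C_f(t)=\frac1{2\pi i}\int_\Gamma e^{zt}\langle f,(z-L)^{-1}f\rangle\,dz .
$$

On $\Gamma$ we have $|z|\ge1/t$, and $\int_\Gamma|e^{zt}|\,|dz|\le c/t$. This proves (3.3).

*Step 4: optimality.* Take the insertion process with rates depending only on the level. Write $\mu_k$ for the value of $\lambda_v$ at $|v|=k-1$, and set $\mu_0=0$. The functions $\chi_k=\chi(x_k)$ are orthonormal, and (2.3) gives

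$$
\Lambda\chi_k=\mu_k\chi_k,\qquad L\chi_k=\mu_{k-1}\chi_{k-1}-\mu_k\chi_k. \tag{3.5}
$$

Choose $\mu_k=\kappa^{-2k}$ for $k\geq1$. Then $B\chi_1=0$, and $B\chi_k=\kappa\chi_{k-1}$ for $k\ge2$. Let $h=\chi_1+\dots+\chi_n$.

For $f=\Lambda^{1/2}h$,

$$
\frac{S_f(0)}{S_f^0(0)}=\frac{\langle h,(1-B)^{-1}h\rangle}n=\sum_{d=0}^{n-1}\Big(1-\frac dn\Big)\kappa^d .
$$

For $f=\Lambda^{-1/2}h$, the expansion $\omega^2S_f(\omega)\to2\langle f,-Lf\rangle$ gives

$$
\lim_{\omega\to\infty}\frac{S_f(\omega)}{S^0_f(\omega)}=\frac{\langle h,(1-B)h\rangle}n=1-\kappa\,\frac{n-1}n .
$$

As $n\to\infty$ these ratios tend to the two constants in (3.2). ∎

The factors in (3.2) apply equally to the integral $\int_0^\infty C_f\,dt=S_f(0)/2$, to the initial slope $-C_f'(0)=\lim_{\omega\to\infty}\omega^2S_f/2$, and, at every lag, to

$$
\langle(f(t)-f(0))^2\rangle=\frac2\pi\int_0^\infty(1-\cos\omega t)\,S_f(\omega)\,d\omega .
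$$

We turn to the model (1.1), with $\rho$ a product of copies of $P$ and $w$ positive and not constant. All averages are taken with respect to $\rho$, so $2^{-\zeta_p}=\sum_sP(s)w(s)^p$. Let the rates be the fluctuating turnover frequencies,

$$
a_v=\frac{\delta v_k}{l_k}=\prod_{i\le k}2w(v_i)\qquad(v\in V_k).
$$

Assume $r=2\min w>1$, and put $\bar r=2\max w$. Then

$$
\lambda_{vs}\ge r\lambda_v,\qquad a_v\le\lambda_v\le\frac{r}{r-1}\,a_v .
$$

So we may take $\kappa=r^{-1/2}$, independently of $n$.

Fix $p\ne0$ and $1\le m\le n$, and let $f=f_m=\delta v_m^p/\langle\delta v_m^p\rangle$. Define $\theta>0$ by

$$
\theta+\zeta_{2p-\theta}=2\zeta_p . \tag{3.6}
$$

The proof below shows that this root exists and is unique. The symbol $\asymp$ denotes two-sided bounds with constants depending only on $P$, $w$ and $p$.

**Theorem 3.** *The following hold for every choice of the kernels $R_v$.*

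(i) *The short-time scale satisfies $C_f(0)/|C_f'(0)|\asymp l_m^{\,1+\zeta_{2p}-\zeta_{2p+1}}$.*

(ii) *The integral time satisfies*

$$
\frac1{C_f(0)}\int_0^\infty C_f\,dt\asymp
\begin{cases}
l_m^{\,1+\zeta_{2p-1}-\zeta_{2p}}, & \theta>1,\\
m\,l_m^{\,1+\zeta_{2p-1}-\zeta_{2p}}, & \theta=1,\\
l_m^{\,2\zeta_p-\zeta_{2p}}, & \theta<1.
\end{cases}
$$

*For the single-scale observable $f_m-f_{m-1}$, the first line holds for every $\theta$.*

(iii) *If $\theta<1$, then*

$$
\langle\delta v_m^p(0)\,\delta v_m^p(t)\rangle\asymp l_m^{2\zeta_p}\,t^{-\theta}\quad(r^{-m}\le t\le1),
\qquad S_f(\omega)\asymp\omega^{\theta-1}\quad(1\le\omega\le r^m).
$$

The exponents in (i) and in the first line of (ii) are the bridge relations predicted in [16,17]. The influence of the larger turnover times, responsible for the last line of (ii) and for (iii), was described heuristically in [11].

*Proof.* Put $\varphi=2^{\zeta_p}w^p$, so that $f=\prod_{i\le m}\varphi(x_i)$, and define

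$$
\Phi(\eta)=\sum_sP(s)\varphi(s)^2(2w(s))^{-\eta}=2^{2\zeta_p-\eta-\zeta_{2p-\eta}} .
$$

This function decreases strictly to zero, and $\gamma=\Phi(0)>1$. Hence $\Phi(\theta)=1$, which is (3.6), has exactly one root, and that root is positive.

For $|v|\ge m$ we have $\Delta_vf=0$. For $|v|=k<m$,

$$
\|\Delta_vf\|^2=(\gamma-1)\rho(v)\prod_{i\le k}\varphi(v_i)^2,
\qquad
\sum_{|v|=k}a_v^{-\eta}\|\Delta_vf\|^2=(\gamma-1)\Phi(\eta)^k .
$$

Thus $C_f(0)=\gamma^m-1$, and Theorem 2 gives

$$
|C_f'(0)|\asymp\sum_{k<m}\Phi(-1)^k,\qquad \int_0^\infty C_f\,dt\asymp\sum_{k<m}\Phi(1)^k .
$$

We have $\Phi(-1)>1$, and $\Phi(1)-1$ has the sign of $\theta-1$. Summing the geometric series proves (i) and (ii). For $f_m-f_{m-1}$ only the level $k=m-1$ is present.

For (iii), let $\tilde\rho$ be the product measure of the probability $P\varphi^2(2w)^{-\theta}$. Then

$$
\|\Delta_vf\|^2=(\gamma-1)\,\tilde\rho(v)\,a_v^\theta\qquad(|v|<m).
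$$

The sums in (3.3) and in $S_f^0$ are therefore comparable to the $\tilde\rho$-averages of

$$
\sum_{k<m}\frac{A_k^\theta}{1+A_kt},\qquad\sum_{k<m}\frac{A_k^{1+\theta}}{\omega^2+A_k^2},\qquad\text{where } A_k=a_{x_1\dots x_k}.
$$

Along each branch $A_0=1$ and $r\le A_{k+1}/A_k\le\bar r$. Since $0<\theta<1$, the two sums are at most $ct^{-\theta}$ and $c\,\omega^{\theta-1}$. If $1\le\omega\le r^m$, some $k<m$ has $\omega/\bar r\le A_k\le\omega$, and that term gives the matching lower bound for the second sum. This proves the claim about $S_f$. It also gives

$$
|C_f(t)|\le c_1t^{-\theta}\qquad(t>0), \tag{3.7}
$$

uniformly in $m$, $n$ and the $R_v$. The upper bound in time follows, because $1\le t^{-\theta}$ for $t\le1$.

For the lower bound in time, fix $A>1$ with $c_1A^{-\theta}\le\frac12$. Along each branch, stop at the first vertex $v$ with $a_vt\ge A$ or $|v|=m$. The stopping vertices form a set $\mathcal C$ whose balls partition $V_n$. Since $r^{-m}\le t\le1$, each of them satisfies $1\le a_vt\le A\bar r$.

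For $v\in\mathcal C$ put

$$
L_v=\sum_{u\succeq v}a_u(R_u-I_u),\qquad \nu_v=\sum_{u\prec v}a_u\le\frac{a_v}{r-1}.
$$

The matrix $L-\sum_{v\in\mathcal C}(L_v-\nu_vI_v)$ has nonnegative entries. Therefore, entry by entry,

$$
e^{tL}\ge\sum_{v\in\mathcal C}e^{-\nu_vt}\,I_ve^{tL_v}.
$$

On $[v]$, the generator $L_v/a_v$ is a renewal dynamics with turnover rates on the subtree. There $f$ equals $\prod_{i\le|v|}\varphi(v_i)$ times an observable $f'$ of the same form with $m-|v|$ factors. If $|v|<m$, then (3.7) at time $a_vt\ge A$ shows that $\langle f'(0)f'(t)\rangle\ge\frac12$ under $L_v$. If $|v|=m$, then $f'=1$. Since $f$ is positive,

$$
\langle f(0)f(t)\rangle\ge\tfrac12e^{-A\bar r/(r-1)}\sum_{v\in\mathcal C}\tilde\rho(v)\,a_v^\theta
\ge\tfrac12e^{-A\bar r/(r-1)}\,t^{-\theta}. \qquad ∎
$$

For the parameters used in [3], $\beta=1$ with probability $7/8$ and $\beta=\frac12$ otherwise. Then $\kappa=2^{-1/3}$, and every spectrum is within a factor $5$ of $S_f^0$. With $y=2^{-p/3}$, the condition $\theta<1$ reads

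$$
(49-56\cdot2^{-2/3})\,y^2+14y>3,
$$

and it holds for all nonzero $p\le7$. For these moments, the successive exponential slopes anticipated in [3] combine into one power law, whatever the renewal mechanism. For $\theta\ge1$ we do not obtain the two-sided law in time, although (3.2) and parts (i) and (ii) remain valid.

The mechanism does show in the correlations between different scales. For the insertion process with level-dependent rates, (3.5) gives

$$
\langle\chi_j(0)\chi_k(t)\rangle=
\begin{cases}
\mu_j\cdots\mu_{k-1}\,\mathcal E(t;\mu_j,\dots,\mu_k), & j\le k,\\
0, & j>k.
\end{cases} \tag{3.8}
$$

For $j<k$ this vanishes at $t=0$. It equals $1/\mu_k$ times the density of a sum of independent exponential times with rates $\mu_j,\dots,\mu_k$. The mean delay is thus $\sum_{i=j}^k\mu_i^{-1}$. For geometrically growing rates it saturates, as $k$ increases, at a multiple of the lifetime at level $j$. This resembles the saturation observed in shell models [11]. Under the generator $-\Lambda$ with the same rates, the correlation (3.8) is identically zero for $j\ne k$.

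These results suggest two distinct tests, both to be made in a frame that removes sweeping by the large scales. Autocorrelations and spectra test the assumption that eddies are renewed at their turnover rate, since Theorem 3 fixes their exponents from the $\zeta_p$ alone. Time-asymmetric cross-correlations test the transfer mechanism, since they measure the couplings $K_{uv}$ of Theorem 1.
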